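\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\uu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Weak-Berger algebras and the classification of Lorentzian holonomy in infinite dimensions}
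\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leistner proved that the orthogonal part of the holonomy algebra of a Lorentzian manifold with a parallel null line is a Riemannian holonomy algebra. We remove the assumption of finite dimension from this theorem. As a consequence we classify the indecomposable holonomy algebras of Lorentzian manifolds modelled on a separable Hilbert space, and we construct a metric for each of them. Besides the four types of B\'erard-Bergery and Ikemakhen there is a fifth type, which exists only in infinite dimensions.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

If the holonomy algebra of a Lorentzian manifold of dimension $n+2$ is indecomposable but not irreducible, then it fixes a null line and lies in $(\R\oplus\so(n))\ltimes\R^n$. B\'erard-Bergery and Ikemakhen \cite{BI} sorted such subalgebras into four types, each built from its projection to $\so(n)$. Leistner observed that this projection is what he called a weak-Berger algebra, and he proved the following.

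\begin{theo}[\cite{L2,L}]\label{fin}
Every weak-Berger algebra on a finite-dimensional Euclidean space is the holonomy algebra of a Riemannian manifold.
\end{theo}

Later Galaev constructed metrics for all four types \cite{G1} and computed the spaces of weak curvature tensors \cite{G2}. By Di Scala and Olmos \cite{DO}, the only irreducible holonomy algebra is $\so(1,n+1)$. All of this work concerns finite dimensions.

Here manifolds are connected and modelled on a real Hilbert space. Metrics are smooth and strong, that is, they identify each tangent space with its dual. For spaces of bounded operators the words \emph{closed}, \emph{dense} and \emph{continuous} refer to the ultraweak topology. Following Ambrose and Singer, we define the \emph{holonomy algebra} at a point as the closed Lie algebra generated by all curvature operators, parallel transported to that point. Taking the closure changes neither the invariant closed subspaces nor the invariant bounded multilinear forms. An algebra is \emph{irreducible} if it leaves no proper non-zero closed subspace invariant, and \emph{indecomposable} if it leaves no non-degenerate one invariant. We prove:

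\begin{theo}\label{main}
Every weak-Berger algebra on a real Hilbert space of arbitrary dimension is the holonomy algebra of a Riemannian manifold. In particular this holds for the orthogonal part of every Lorentzian holonomy algebra that preserves a null line.
\end{theo}

For a Hilbert space $K$ over $\R$, $\C$ or $\HH$ let $\uu(K)$ be the Lie algebra of all bounded skew-adjoint operators. We also write $\so(K)$ in the real case and $\spl(K)$ in the quaternionic case. The main step towards Theorem \ref{main} is the following statement.

\begin{prop}\label{list}
An irreducible weak-Berger algebra on an infinite-dimensional Hilbert space $H$ is one of the following, where $K$ and $K_1$ have infinite dimension:
\begin{enumerate}
\item[(a)] $\uu(K_1)+\uu(K_2)$ on the Hilbert--Schmidt operators $K_2\to K_1$, with $K_2\neq0$;
\item[(b)] $\uu(K)$ on the self-adjoint, or on the skew-adjoint, Hilbert--Schmidt operators on $K$;
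\item[(c)] $\uu(K)$, with $K$ complex, on the self-adjoint, or on the skew-adjoint, antilinear Hilbert--Schmidt operators on $K$;
\item[(d)] $\spl(K)$ on $K$.
\end{enumerate}
\end{prop}

In (a) we identify $x\colon K_2\to K_1$ with the self-adjoint operator $x+x^*$ on $K=K_1\oplus K_2$. Then in (a)--(c) the algebra acts by commutators, and it contains $[x,y]$ for $x,y\in H$.

The method of \cite{L2} is not available for this, because a closed Lie algebra of operators need not have any roots or weights. Nor does it carry an invariant scalar product, as the Lie algebras in the theory of infinite-dimensional symmetric spaces \cite{dlH,Du} do. Most of our work goes into showing, by Jordan theory, that the Bianchi identity forces the existence of a root vector. After that we can reduce to Theorem \ref{fin}.

In the last section we use Theorem \ref{main} to obtain the complete Lorentzian classification.

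\begin{theo}\label{lor}
Let $\T$ be a separable Lorentzian Hilbert space of dimension at least three. The indecomposable holonomy algebras of Lorentzian manifolds modelled on $\T$ are, up to conjugation, exactly $\so(\T)$ and the algebras of the five types in Definition \ref{types}.
\end{theo}

The fifth type has no analogue in finite dimensions. It includes indecomposable holonomy algebras that preserve a null line and contain no translation at all.

\section{Proof of the result}

\subsection{Weak-Berger algebras on Hilbert spaces}

\begin{de}
For a closed subalgebra $\g\subset\so(H)$ let $\B(\g)$ be the space of linear maps $Q\colon H\to\g$ with
\begin{equation}\label{bianchi}
\la Q(x)y,z\ra+\la Q(y)z,x\ra+\la Q(z)x,y\ra=0 .
\end{equation}
We call $\g$ a \emph{weak-Berger algebra} if the values of these maps span a dense subspace of $\g$.
\end{de}

By (\ref{bianchi}) and the closed graph theorem every $Q$ is bounded. The algebra $\g$ acts on $\B(\g)$ by $(Y\cdot Q)(x)=[Y,Q(x)]-Q(Yx)$, so the values span an ideal. Hence it suffices that they generate $\g$ as a closed Lie algebra. For the same reason a holonomy algebra $\h$ is the closed span of the values of the bounded algebraic curvature tensors with values in $\h$.

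Write a Lorentzian Hilbert space as $\T=\R p\oplus H\oplus\R q$, with $p,q$ null and $\la p,q\ra=1$. The stabiliser of $\R p$ is $\pp=(\R\oplus\so(H))\ltimes H$, where $(a,A,w)$ acts by
\[
p\mapsto ap,\qquad x\mapsto Ax-\la w,x\ra p,\qquad q\mapsto w-aq .
\]
It is the Lie algebra of the affine maps $x\mapsto(a+A)x+w$ of $H$. The \emph{orthogonal part} of $\h\subset\pp$ is the closure of its projection to $\so(H)$.

The orthogonal part of a holonomy algebra is weak-Berger, for the same reason as in \cite{L}. Let $R$ be a curvature tensor with values in $\pp$, and let $x,y\in H$. Pair symmetry gives $R(p,x)=0$. The Bianchi identity then gives $R(x,y)p=0$, so the $\so(H)$-component of $R(p,q)$ vanishes. Finally, for each $\xi\in\T$ the $\so(H)$-component of $x\mapsto R(x,\xi)$ satisfies (\ref{bianchi}).

Next we extend the decomposition property of \cite{BI,L}. We have to rule out direct integrals.

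\begin{lem}\label{atom}
Let $\mathcal A$ be a weakly closed real $*$-algebra of operators on a Hilbert space $K$. Let $P$ be a bounded linear map from $K$ to the commutant of $\mathcal A$, such that $P(zx)=zP(x)$ for all projections $z\in\mathcal A$. Then every projection $z\in\mathcal A$ with $zP\ne0$ dominates a minimal projection.
\end{lem}
\begin{proof}
Otherwise a maximal chain of projections below $z$ has no gaps. For $x\in K$ and $\varepsilon>0$ we can then write $z$ as a finite orthogonal sum of projections $z_j$ with $\|z_jx\|\le\varepsilon$. This gives $\|zP(x)\|=\max_j\|P(z_jx)\|\le\varepsilon\|P\|$.
\end{proof}

\begin{prop}\label{dec}
Let $\g\subset\so(H)$ be weak-Berger. Then $H$ is an orthogonal sum $H_0\oplus\bigoplus_{i\in I}H_i$, and $\g$ consists of all bounded families $(A_i)$ with $A_i\in\g_i$, acting trivially on $H_0$. Here the $\g_i\subset\so(H_i)$ are non-zero irreducible weak-Berger algebras. Every $Q\in\B(\g)$ vanishes on $H_0$ and maps $H_i$ to $\g_i$.
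\end{prop}
\begin{proof}
Let $z$ be a projection commuting with $\g$. Apply (\ref{bianchi}) to two vectors from one of the spaces $zH$, $(1-z)H$ and one vector from the other. This gives $Q(zx)=zQ(x)$, and hence $z\g\subset\g$. Let $H_0$ be the common kernel of $\g$, and choose a maximal orthogonal family of irreducible subspaces $H_i\subset H_0^\perp$. Together with $H_0$ they span $H$, by Lemma \ref{atom} applied to the commutant of $\g$. The rest follows because $\g$ is closed.
\end{proof}

\subsection{Tripotents}

Until the end of Section \ref{irr}, $\g$ is an irreducible weak-Berger algebra and $\dim H=\infty$. We put $V=H^\C$, $L=\g^\C$ and $\B=\B(\g)^\C$, and we write $(\cdot,\cdot)$ for the bilinear extension of the scalar product. Conjugation acts on $L$ by $\bar A=-A^*$.

The common kernel of an ideal of $L$ is an invariant closed subspace. It is stable under conjugation because $L$ is skew. Therefore
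\begin{equation}\label{ker}
\text{every non-zero ideal of $L$ has common kernel $0$.}
\end{equation}

For self-adjoint $X\in L$ and $\delta=\ad X$, the operators $e^{it\delta}$ are isometries of $L$. So the Fourier transform defines $f(\delta)$ for smooth $f$, continuously with respect to the $C^1$-norm on a bounded interval. We use the spectral subspaces $L[s,t]$ of $\delta$, see \cite{Arv}. They are closed, and spectra add under products. Moreover $\delta$ vanishes on every invariant norm-closed subspace on which its spectrum is $\{0\}$.

By an \emph{inner ideal} we mean a closed subspace $\I\subset L$ consisting of nilpotent operators, with $[\I,\I]=0$ and $[\I,[\I,L]]\subset\I$. It is a Jordan triple system for
\[
\{a,b,c\}=\tfrac12[[a,b^*],c].
\]
A \emph{tripotent} is an element $E\ne0$ with $(\ad E)^3=0$ and $\{E,E,E\}=E$. Then $E$, $E^*$ and $X=[E,E^*]$ span a subalgebra $\sll_2(E)$ whose compact form lies in $\g$. Under $X$ the spaces $V$, $L$ and $\B$ split into finitely many weight spaces $V_k$, $L_k$ and $\B_k$. We write $L_k(E)$, and so on, when $E$ has to be specified. The weight projections of $L$ are continuous contractions, and $L_k=0$ for $|k|>2$. The space $L_2=[E,[E,L]]$ is an inner ideal, and it lies in every inner ideal containing $E$. We call $E$ \emph{minimal} if $L_2=\C E$.

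Let $m=m(E)=\|X\|$ and $L_+=L_1+L_2$. Then
\begin{equation}\label{pbw}
\text{the vectors $Y_1\cdots Y_kv$ with $k\ge0$, $Y_j\in L_+$, $v\in V_{-m}$ span a dense subspace of $V$.}
\end{equation}
Indeed, by the Poincar\'e--Birkhoff--Witt theorem they span the submodule generated by $V_{-m}$. This contains $V_m=\overline{V_{-m}}$, so it is stable under conjugation.

The space $L_2$ is a Jordan algebra with product $\{a,E,b\}$, unit $E$ and involution $b^\natural=\{E,b,E\}$. The $\sll_2$-relations give $[b^\natural,E^*]=[b,E^*]^*$.

A \emph{splitting} of $E$ is a decomposition $E=E_1+E_2$ into tripotents whose algebras $\sll_2(E_j)$ commute. The Weyl reflections show that the joint weights $(i,j)$ satisfy $|i|+|j|\le2$ on $L$, and $|i|+|j|\le m(E)$ on $V$. In particular $L_2(E_1)\subset L_2(E)$, and $L_2(E_1)$ commutes with $L_{\pm2}(E_2)$. The involution $\natural$ commutes with the projections onto the joint weight spaces.

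\begin{lem}\label{calc}
\begin{enumerate}
\item Every non-central closed $*$-ideal of $L$ contains a non-zero inner ideal.
\item Every non-zero inner ideal contains a tripotent.
\item A tripotent that is not minimal has a splitting.
\item Let $E$ be a tripotent and $0\ne b=b^\natural\in L_2(E)$. There is $\lambda\ne0$ such that for each $\varepsilon>0$ we can write $b=\lambda E'+b_1+b_2$ with $\|b_1\|\le\varepsilon$. Here either $E'=E$ and $b_2=0$, or $E=E'+E''$ is a splitting and $b_2\in L_2(E'')$.
\end{enumerate}
\end{lem}
\begin{proof}
A nilpotent $e\ne0$ has $\{e,e,e\}\neq0$. Otherwise $[e,e^*]$ is quasinilpotent by the Kleinecke--Shirokov theorem, hence zero, and $e$ is both normal and nilpotent.

For 1, take a self-adjoint $X$ in the ideal with $\ad X\ne0$. Let $r>0$ be the maximum of the spectrum of $\ad X$, which is symmetric about $0$. Take $0\ne e\in L[0.9r,r]$. Then $e$ is nilpotent, lies in the ideal and satisfies $(\ad e)^3=0$. By Benkart's lemma \cite[\S1]{Ben}, the last property implies $[\I,[\I,L]]\subset\I$ for $\I=[e,[e,L]]$. The closure of $\I$ is non-zero and lies in $L[0.8r,r]$, so it is an inner ideal.

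The other statements follow from a functional calculus. For 2 take $0\ne e\in\I$, $D=\frac12\ad[e,e^*]$ and $w(t)=t$. For 3 and 4 take $e=E$, $D=\frac12\ad[b,E^*]$ with $b=b^\natural$, and $w(t)=1$. Put $e_f=f(D)e$. Power associativity in Jordan pairs and Jordan algebras \cite{Loos} gives
\begin{equation}\label{power}
\{e_f,e_g,e_k\}=e_{wf\bar gk}
\end{equation}
for polynomials, and hence for smooth functions.

For real $g$, the isometry $\exp(\frac i2\ad[e_g,e_g^*])$ therefore maps $e_f$ to $e_{\exp(iwg^2)f}$. Every real smooth $\phi$ supported in $\{w\ne0\}$ has the form $wg_1^2-wg_2^2$, so $\|e_{\exp(i\phi)}\|=\|e\|$. Writing $f=\sin\phi$ and rescaling, we obtain $\|e_f\|\le\|e\|\sup|f|$ for real $f$ supported in $\{w\neq0\}$. By the Riesz representation theorem, $f\mapsto e_f$ extends to the bounded Borel functions supported there. The extension has values in the inner ideal, obeys the same bound, and turns bounded pointwise convergence into ultraweak convergence. The bracket is separately continuous, so (\ref{power}) extends too, one argument at a time.

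In case 2 we have $De\ne0$. So $e_{1_\Sigma}\ne0$ for some Borel set $\Sigma$ that is bounded away from $0$ and lies on one side of it. Put $E=e_f$ with $f=|t|^{-1/2}1_\Sigma$. Then $E\neq0$, and $X=[E,E^*]$ satisfies $[X,E]=\pm2E$. Suppose the sign is negative. Then $E^*$ kills the vectors $v$ near the top of the spectrum of $X$, so $\la Xv,v\ra=-\|Ev\|^2\le0$ for them. Thus $X\le0$. Since $\bar X=-X$, we get $X=0$ and $E=0$, a contradiction. So $E$ is a tripotent.

In cases 3 and 4, each $E_\Sigma=e_{1_\Sigma}$ is zero or a tripotent, and $b=e_t$. If $E_\Sigma\ne0$, then $E-E_\Sigma$ has weight $0$ for $\sll_2(E_\Sigma)$ and commutes with $E_\Sigma$, so it commutes with $\sll_2(E_\Sigma)$. If $b\notin\R E$, the measure $\Sigma\mapsto E_\Sigma$ is not concentrated at a point, which proves 3. For 4 let $\lambda\ne0$ lie in its support, let $\Sigma$ be a short open interval around $\lambda$, and put $E'=E_\Sigma$.
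\end{proof}

\subsection{Existence of minimal tripotents}

\begin{lem}\label{small}
Suppose that $L_2(E)$ contains no minimal tripotent. Let $Y\in L_0$ be such that $\|[Y,Z_j]\|\to0$ for every bounded sequence $Z_j\in L_2$ tending strongly to $0$. Then $[Y,E]=0$.
\end{lem}
\begin{proof}
Suppose that $[Y,E]\ne0$. After multiplying $Y$ by a scalar, $b=[Y,E]+[Y,E]^\natural$ is non-zero. Write $b=\lambda E'+b_1+b_2$ as in Lemma \ref{calc}, with $\|b_1\|\le|\lambda|/2$. Splitting $E'$ repeatedly gives an infinite sequence of tripotents $E_j\in L_2(E')$ with commuting algebras $\sll_2(E_j)$, such that each $E=E_j+(E-E_j)$ is a splitting.

At most $m(E)$ of these algebras act non-trivially on any joint isotypic component of $V$. So the $E_j$ are bounded and tend strongly to $0$. Also $\|E_j\|\ge1$.

Let $\pi_j$ be the projection onto $L_2(E_j)$. As $(2,-2)$ is not a joint weight of $L$, we have $\pi_j[Y,E]=\pi_j[Y,E_j]$, which tends to $0$ in norm. Hence $\|\pi_jb\|\to0$. But $\pi_jb=\lambda E_j+\pi_jb_1$ has norm at least $|\lambda|/2$.
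\end{proof}

\begin{lem}\label{top}
If $L_2(E)$ contains no minimal tripotent and $V_0\ne0$, then $\B_{m+2}\neq0$.
\end{lem}
\begin{proof}
Let $s$ be the highest weight of $\B$. Every $Q\in\B_s$ is annihilated by $L_+$, that is,
\begin{equation}\label{equiv}
[Z,Q(x)]=Q(Zx)\qquad\text{for }Z\in L_+ .
\end{equation}
So a value $A=Q(x)$ has $\|[A,Z_j]\|\to0$ whenever $Z_j\in L_+$ tends strongly to $0$. Let $x$ be a weight vector, so that $A\in L_a$ for some $a$.

First let $a\in\{-2,-1,1\}$, and put $Y=[A,A^*]$. For $Z\in L_2$ we have $[Y,Z]=[A,[A^*,Z]]$ if $a=1$, and $[Y,Z]=-[A^*,[A,Z]]$ if $a<0$. So Lemma \ref{small} applies, and $Y$ commutes with $\sll_2(E)$. We claim that $A=0$. Otherwise let $A_+$ be the one of $A,A^*$ that has positive weight, and let $k$ be maximal with $A_+^*V_k\ne0$. Then $A_+V_k=0$, so $Y_+=[A_+,A_+^*]$ is non-zero and positive semidefinite on $V_k$. The Weyl reflection shows the same on $V_{-k}$. But conjugation maps $V_k$ to $V_{-k}$ and $Y_+$ to $-Y_+$. This contradiction proves the claim.

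Next let $a=0$. Lemma \ref{small} gives $[A,E]=0$, and hence $[A,E^*]=0$. The span $\mathfrak n$ of all values of weight $0$ of elements of $\B_s$ is $L_0$-invariant, so it commutes with $L_2=[L_0,E]$. It commutes with $L_1$ by (\ref{equiv}), since the values of weight $1$ vanish. Applying $\ad E^*$, we see that it also commutes with $L_{-1}$ and $L_{-2}$. In particular $\mathfrak n$ is an ideal.

Thus all values of $Q$ commute with $L_+$. By (\ref{equiv}) and (\ref{pbw}), $Q$ vanishes on $V_k$ for $k>-m$. So $s=m$ or $s=m+2$. If $s=m$, then $\mathfrak n\neq0$, and (\ref{bianchi}) with $y,z\in V_0$ shows that $\mathfrak nV_0=0$. This contradicts (\ref{ker}).
\end{proof}

\begin{prop}\label{minimal}
Every non-zero inner ideal $\I$ contains a minimal tripotent.
\end{prop}
\begin{proof}
Suppose not. Choose a tripotent in $\I$ for which $m$ is least, and split it as $E_1+E_2$. Then $m(E_1)=m(E_2)=m$. Hence $V_{-m}(E_1)$ is the joint weight space $V_{(-m,0)}$, and $V_0(E_1)\supset V_{(0,m)}\ne0$. By Lemma \ref{top} there is a non-zero $Q\in\B_{m+2}(E_1)$. It is supported on $V_{(-m,0)}$ and has values in $L_{(2,0)}$.

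\emph{Step 1: $m=1$.} Let $A\ne0$ be a value of $Q$. If $(Ay,z)\ne0$ for joint weight vectors $y,z$, then by (\ref{bianchi}) one of them has weight $(-m,0)$. So both have weight $0$ for $E_2$. In the rest of this step we use the grading given by $E_2$. We have shown that $AV_k=0$ for $k\neq0$.

By (\ref{pbw}) there are $v\in V_{-m}$ and homogeneous $Y_j\in L_+$ of total weight $m$ with $AY_1\cdots Y_kv\ne0$. Put $A'=[\cdots[[A,Y_1],Y_2],\dots,Y_k]\in L_m$. In the expansion of $A'v$, all terms but one apply $A$ to a vector of negative weight. So $A'v=AY_1\cdots Y_kv\neq0$, and $m\le2$.

Suppose that $m=2$, and let $Z\in L_2$. Then $Z$ commutes with $A$ and with the $Y_j$. The product $AZ$ can be non-zero only on $V_{-2}$, where $AZ=ZA=0$. Hence $A'Z=0$, and in particular $A'^2=0$. Consider the elements of $\I$ that vanish on $\ker A'$ and have range in the closure of $A'V$. They form a non-zero inner ideal, since $[a,[b,Y]]=-aYb-bYa$ for any two of them. This inner ideal contains a tripotent of square zero, and such a tripotent has $m=1$. This contradicts the choice of $m$.

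\emph{Step 2.} Now we grade by $E=E_1$. It is a partial isometry from $V_{-1}$ onto $V_1$, and $Q\in\B_3$. The space $\mathcal J=E^*L_2$ is a closed unital Jordan $*$-algebra of operators on $V_{-1}$, so its self-adjoint part is a JW-algebra. If $e$ is a minimal projection of $\mathcal J$, then $Ee$ is a minimal tripotent. So it suffices to find such a projection.

The map $\jmath x=\overline{Ex}$ is an antiunitary operator on $V_{-1}$ with $\jmath^2=-1$. It commutes with the self-adjoint elements of $\mathcal J$. Let $\mathcal A$ be the real algebra of the complex-linear operators commuting with $\mathcal J$ and with $\jmath$. For a projection $z\in\mathcal A$, the spaces $zV_{-1}$ and $(1-z)V_{-1}$ are orthogonal for the symplectic form $\sigma(x,y)=(Ex,y)$. The non-zero map $P=E^*Q\colon V_{-1}\to\mathcal J$ satisfies (\ref{bianchi}) with $\sigma$ in place of the scalar product. As in Proposition \ref{dec} it follows that $P(zx)=zP(x)$.

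By Lemma \ref{atom}, $\mathcal A$ has a minimal projection $z$, so $z\mathcal Az$ is $\R$, $\C$ or $\HH$. The commutant of $\mathcal J$ on $zV_{-1}$ is the complexification of this algebra and has finite dimension. Hence $\mathcal J$ acts irreducibly on some non-zero closed subspace. Its restriction to this subspace is isomorphic to a direct summand of $\mathcal J$. By a theorem of St\o rmer \cite{St}, every irreducible JW-algebra is a factor of type I and so has a minimal projection.
\end{proof}

\begin{rem}
It is essential that $Q$ is defined on all of $H$. For a factor $M$ of type II$_1$, the skew-adjoint elements of $M$ and of $M'$ span an irreducible algebra on $L^2(M)$. The commutator formula of case (a) gives solutions $x\mapsto[x,v]$ of (\ref{bianchi}) on the dense subspace $M$, and their values generate this algebra. But it has no minimal tripotents.
\end{rem}

\subsection{The irreducible weak-Berger algebras}\label{irr}

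Let $S$ be the span of the minimal tripotents. By Schur's lemma the centre $\mathfrak z$ of $\g$ is $0$ or $\R J$, where $J$ is a complex structure. The second part of the next lemma is a unitary version of known facts about finitary Lie algebras, compare \cite{Bar}.

\begin{lem}\label{socle}
\begin{enumerate}
\item $S$ is an ideal, and $L=\cl(S)+\mathfrak z^\C$.
\item $S$ is a direct sum of simple $*$-ideals $S_i$ of $L$. An $S_i$ of infinite dimension is a directed union of algebras $\sll(F)$, $\so(F)$ or $\spl(F)$ with the standard inclusions. Here $F$ runs through finite-dimensional subspaces with dense union in a complex Hilbert space.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E$ be a minimal tripotent and $Y\in L_k$. If $k=0$, then $[Y,E]\in\C E$. If $k\neq0$, then $\exp(t\ad Y)E$ is polynomial in $t$ and spans a one-dimensional inner ideal. So it lies in $S$ by Lemma \ref{calc}, and $[Y,E]\in S$. Thus $S$ is an ideal.

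Minimal tripotents are extremal elements, that is, $[E,[E,L]]\subset\C E$. A Lie algebra generated by finitely many extremal elements has finite dimension \cite[Theorem 4.1]{CSUW}. So $S$ is the directed union of the finite-dimensional $*$-subalgebras $\kk$ generated by minimal tripotents. Each $\kk$ has the compact form $\kk\cap\g$ and is generated by copies of $\sll_2$, so it is semisimple. A minimal tripotent in $\kk$ is a long root vector of one of its simple ideals. Under an inclusion $\kk\subset\kk'$, each simple ideal of $\kk$ therefore goes into a single simple ideal of $\kk'$, and long root vectors go to long root vectors. This gives $S=\bigoplus S_i$. The $S_i$ are ideals of $L$ because they are perfect.

If $\dim S_i=\infty$, we may restrict attention to classical simple subalgebras of large rank. A long root vector has rank one on the natural module of $\sll$ and of $\spl$, and rank two on that of $\so$. On all other non-trivial irreducible modules, apart from the duals of these, its rank exceeds two. So along inclusions the type can only move to the right in the sequence $\spl,\sll,\so$, and inclusions between algebras of the same type are standard. The type is eventually constant. The completed direct limit of the natural modules is the required Hilbert space.

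Finally let $Y\in L$, and let $Y^\kk$ be its average over the compact group of $\kk$. Then $Y-Y^\kk\in[\kk,L]\subset S$ and $\|Y^\kk\|\le\|Y\|$. A cluster point of the net $(Y^\kk)$ commutes with $S$ and differs from $Y$ by an element of $\cl(S)$. The centraliser of $S$ is a closed $*$-ideal containing no minimal tripotent. It is central by Lemma \ref{calc} and Proposition \ref{minimal}.
\end{proof}

The next lemma is a variant of Leistner's property (PII) in \cite{L2}.

\begin{lem}\label{ten}
Let $E_1,\dots,E_n$ be minimal tripotents with commuting algebras $\sll_2(E_j)$. If $\lambda=(\lambda_1,\dots,\lambda_n)$ is the highest weight of an irreducible submodule of $V$ for their sum, then $\sum\lambda_j\le10$. Moreover there are at most ten ideals $S_i$.
\end{lem}
\begin{proof}
Write $|\cdot|$ for the $\ell^1$-norm. A non-zero joint weight $\beta$ of $L$ occurs in $S$, so it comes from a root of some $\kk$. The $E_j$ belong to mutually orthogonal long roots. Bessel's inequality gives $\sum\beta_j^2\le4$, and hence $|\beta|\le4$.

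We may assume that $\lambda_1>0$. Let $\alpha=(2,0,\dots,0)$. The projection onto $L_\alpha=\C E_1$ is continuous and $\g$ is weak-Berger. So $E_1=Q(x)$ for some $x$ and some $Q\in\B$ of a definite joint weight $\kappa$. Suppose that $E_1V_\mu\ne0$. By (\ref{bianchi}), $Q$ is non-zero on $V_\mu$ or on $V_{-\mu-\alpha}$. Thus $\mu$ lies in one of the two balls of radius $4$ around $-\kappa$ and $\kappa-\alpha$.

This applies to the $|\lambda|$ weights on a monotone path from $-\lambda$ to $\lambda-\alpha$ in which each step raises one coordinate by $2$. Each ball contains at most five of them. Hence $|\lambda|\le10$.

If the $E_j$ lie in different ideals $S_j$, then $E_1\cdots E_n\ne0$. Indeed, $E_1E_2\cdots E_n=0$ implies $S_1E_2\cdots E_n=0$, and then $E_2\cdots E_n=0$ by (\ref{ker}). So some $\lambda$ has all entries positive, and $n\le10$.
\end{proof}

If $V$ is irreducible put $W=V$. Otherwise choose a complex structure $J$ on $H$ commuting with $\g$, and let $W$ be its $i$-eigenspace. Then $V=W\oplus\overline W$ and $\mathfrak z\subset\R J$. In both cases $W$ is irreducible under $S$, by Lemma \ref{socle}. In particular some $S_i$ has infinite dimension.

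From now on $\kk=\kk_F$ is the sum of all finite-dimensional $S_i$ and of one algebra $\sll(F_i)$, $\so(F_i)$ or $\spl(F_i)$ of rank at least $30$ in each of the other $S_i$. Apply Lemma \ref{ten} to the long roots $\epsilon_j-\epsilon_{n+1-j}$ of $\sll_n$, to the roots $\epsilon_{2j-1}+\epsilon_{2j}$ of $\so$, and to the roots $2\epsilon_j$ of $\spl$. It shows that every irreducible submodule of $W$ for one of these classical algebras is a space $T^\lambda(F_i)$ of traceless tensors of degree at most $10$. Here $\lambda$ is a partition, or a pair of partitions for $\sll$. The \emph{degree} of an irreducible $\kk_F$-module is the sum of these degrees. We now use a standard argument for bounded representations, compare \cite{Neeb}.

\begin{lem}\label{tame}
$W$ is the completion of a directed union of irreducible $\kk_F$-modules $W_F$, whose labels $\lambda$ and whose factors for the finite-dimensional $S_i$ do not depend on $F$. The compression of $L$ to $W_F$ is contained in $\kk_F+\C\cdot1$.
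\end{lem}
\begin{proof}
Choose $F$ and an irreducible $\kk_F$-submodule $W_F\subset W$ whose degree is the largest possible for any $F$. Let $F'\supset F$. The restriction of $T^\lambda(F'_i)$ to the smaller algebra consists of one copy of $T^\lambda(F_i)$ and of modules of lower degree. By maximality, $W_F$ lies in the $\kk_{F'}$-isotypic component with the same labels. So it generates an irreducible $\kk_{F'}$-module $W_{F'}$ with these labels. The union of the $W_{F'}$ is dense because $W$ is irreducible.

Write the components of an element of $\kk_{F'}$ in blocks with respect to $F'_i=F_i\oplus F_i^\perp$. The off-diagonal blocks map tensors over $F_i$ to tensors orthogonal to them. The diagonal blocks act on $W_F$ through $\kk_F+\C\cdot 1$. The statement passes from $S$ to $L=\cl(S)+\mathfrak z^\C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{list}]
Let $H_F=H\cap(W_F+\overline{W_F})$. If $W=V$, then $\overline{W_F}=W_F$, since $W_F$ is the only $\kk_F$-submodule of maximal degree. The compression of $\g$ to $H_F$ lies in $(\kk_F\cap\g)+\R J$, where we omit $\R J$ if $W=V$.

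Restricting all three arguments of $Q\in\B(\g)$ to $H_F$ preserves (\ref{bianchi}). The values of these restrictions span an ideal $\mathfrak b$ of the compression, and $\mathfrak b$ is a weak-Berger algebra. Fix a minimal tripotent in each $S_i$. Some value $Q(x)$ has a non-zero component along it. The union of the $H_F$ is dense, so for large $F$ we can take $x\in H_F$. Hence $\mathfrak b\supset\kk_F\cap\g$ for large $F$. This algebra acts faithfully on every non-zero invariant subspace of $H_F$, so $\mathfrak b$ is irreducible by Proposition \ref{dec}.

By Theorem \ref{fin}, $\mathfrak b$ is an irreducible Riemannian holonomy algebra, and it has a simple ideal of rank at least $30$. By the lists of Berger and Cartan \cite[Chapter 10]{Bes}, it is $\mathfrak{su}(n)$ on $\C^n$ or a finite-dimensional version of one of (a)--(d), with any trivial summand in (b) removed. This determines the $S_i$ and the labels, and it determines whether $W=V$. By Lemma \ref{tame}, $H$ is the corresponding space in (a)--(d), and $S\cap\g$ acts by operators of finite rank on $K$.

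The algebras in (a)--(d) are closed. Indeed, each is the image of a continuous map on $\uu(K)$ or on $\uu(K_1)\oplus\uu(K_2)$, and by the spectral theorem this map is bounded below modulo its kernel. For $\dim K=\infty$, the operators of finite rank are dense in $\uu(K)$. In the complex case the traceless ones are dense too, as the trace can be corrected by an operator of arbitrarily small norm.

It remains to determine $\mathfrak z$. If $W=V$, then $\mathfrak z=0$. In (c) and in the complex case of (a), we have $J\in\cl(S)$. In the real case of (a) with $\dim K_2=2$, irreducibility forces $J\in\g$. In case (d), suppose that $J\in\g$. Then some $Q(x)$ with $x\in H_F$ and $F$ large has a non-zero component along $J$. So $\mathfrak b=\spl(n)\oplus\R J$, which is not a Riemannian holonomy algebra.
\end{proof}

\subsection{Riemannian metrics}\label{riem}

Let $\h$ be a closed subalgebra of $\so(\T)$, where $\T$ is Riemannian or Lorentzian. Let $\vartheta$ be a $\T$-valued coframe and $\omega$ an $\h$-valued one-form with
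\begin{equation}\label{struct}
d\vartheta+\omega\wedge\vartheta=0 .
\end{equation}
Then $\omega$ is the Levi-Civita connection of $\la\vartheta,\vartheta\ra$. Parallel transport normalises $\h$, so the holonomy algebra is contained in $\h$.

In particular, let $R$ be a bounded algebraic curvature tensor that is annihilated by its own values, and let $\h$ be their closed span. Then $\h\oplus\T$ is a Banach Lie algebra with $[\xi,\eta]=-R(\xi,\eta)$. The two components of the Maurer--Cartan form
\begin{equation}\label{mc}
\omega+\vartheta=\sum_{k\ge0}\frac{(-\ad\xi)^k}{(k+1)!}\,d\xi,\qquad\xi\in\T,
\end{equation}
satisfy (\ref{struct}), and the curvature is $R(\vartheta,\vartheta)$. Near $0$ we obtain an analytic, locally symmetric metric with holonomy algebra $\h$.

\begin{proof}[Proof of Theorem \ref{main}]
We first realise each irreducible weak-Berger algebra by an analytic metric, in such a way that every neighbourhood of the base point has this holonomy algebra. In finite dimensions this follows from Theorem \ref{fin}. Indeed, every irreducible Riemannian holonomy algebra belongs to an Einstein metric, and these are analytic \cite{Bes}. In cases (a)--(c) we apply (\ref{mc}) to $R(x,y)=[x,y]$, which gives the symmetric spaces of \cite{dlH}.

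In case (d) write $K$ as an $\ell^2$-space over $\HH$. Form the hyperk\"ahler quotient of $K\oplus\HH$ by left multiplication with $e^{it}$, at the level of the point $(0,1)$. The level set has codimension three and the circle acts freely on it, so the local computation of \cite{HKLR} applies unchanged. The tangent space at the base point is $K$, and the holonomy algebra lies in $\spl(K)$.

Choose $n$ coordinates of $K$. The complex unitary group of the remaining coordinates acts by isometries. Near the base point its fixed set is $T^*\C P^n$ with Calabi's metric, whose holonomy algebra is $\spl(n)$ \cite{Cal}. The holonomy along this totally geodesic submanifold commutes with the group, so it acts on the normal space by multiples of $i$. Taking commutators, we find $\spl(n)\oplus0$ in the holonomy algebra. These subalgebras span a dense subspace of $\spl(K)$.

Now let $\g$ be as in Proposition \ref{dec}. Write the metric for $\g_i$ in a chart as $g_i(x_i)$, with $g_i(0)=1$. After rescaling, $g_i$ extends holomorphically to the ball of radius $2$ in $H_i^\C$, with $\|g_i-1\|\le\frac12$ there. Then $1\oplus\bigoplus g_i(x_i)$ is an analytic metric on the unit ball of $H$. Its curvature and its parallel transport are the direct sums of those of the factors. So its holonomy algebra is the closed span of the $\g_i$, which is $\g$.
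\end{proof}

\section{Consequences}

We now prove Theorem \ref{lor}, so $H\neq0$ is separable. A \emph{character} is a continuous linear map that vanishes on commutators.

For an algebra $\g\subset\so(H)$ as in (a)--(c), let $\hat H$ be the space of all \emph{bounded} operators of the same kind as those in $H$. For $v\in\hat H$ let $\g^v\subset\pp$ be the closed span of the elements
\[
\big(0,\,[x,y],\,[[x,y],v]\big),\qquad x,y\in H .
\]
It suffices to take $x,y$ of finite rank, and $\g^v$ is a subalgebra. It is formally the conjugate of $\g$ by a translation, although $v$ need not lie in $H$. If $x$ has finite rank, then $[x,v]=[x,y]$ for a finite-rank compression $y$ of $v$. By continuity,
\begin{equation}\label{xv}
\big(0,[x,v],[[x,v],v]\big)\in\g^v\qquad\text{for all }x\in H .
\end{equation}

\begin{de}\label{types}
Let $\g\subset\so(H)$ be a Riemannian holonomy algebra. It is weak-Berger, so it decomposes as in Propositions \ref{dec} and \ref{list}. We define the following subalgebras $\h\subset\pp$.
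\begin{description}
\item[Type 1:] $\h=(\R\oplus\g)\ltimes H$.
\item[Type 2:] $\h=\g\ltimes H$.
\item[Type 3:] $\h=\{(\varphi(A),A,w)\mid A\in\g,\ w\in H\}$ for a character $\varphi\colon\g\to\R$, $\varphi\ne0$.
\item[Types 4 and 5:] Choose a partition $I=I_1\sqcup I_2$ and the following data.
\begin{enumerate}
\item A closed subspace $N_0\subset H_0$ and characters $\psi_i\colon\g_i\to H_0$ for $i\in I_1$, such that $N_0$ and the images of the $\psi_i$ span a dense subspace of $H_0$.
\item For each $i\in I_2$, where $\g_i$ has to be as in (a)--(c), an operator $v_i\in\hat H_i$ that is not the sum of an element of $H_i$ and a $\g_i$-invariant operator.
\end{enumerate}
Then $\h$ is the closed span of the translations in $N=N_0\oplus\bigoplus_{i\in I_1}H_i$, of the elements $(0,A,\psi_i(A))$ with $i\in I_1$ and $A\in\g_i$, and of the algebras $\g_i^{v_i}$ with $i\in I_2$. It has Type 5 if $I_2\ne\emptyset$. Otherwise it has Type 4, unless it has Type 2.
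\end{description}
\end{de}

We begin with the irreducible case, which extends \cite{DO}.

\begin{lem}\label{irred}
The only closed irreducible subalgebra $\h$ of $\so(\T)$ is $\so(\T)$.
\end{lem}
\begin{proof}
The group generated by $\exp\h$ fixes no point of the hyperbolic space of $\T$ or of its boundary. Such a group contains a hyperbolic isometry $g$ \cite[Chapter 6]{DSU}. So we can choose $p,q$ with $gp=\lambda p$, $gq=\lambda^{-1}q$ and $\lambda>1$. Let $\tau_x=(0,0,x)$, and let $\sigma_y$ be the analogous operator with $p$ and $q$ interchanged.

Some $Y\in\h$ does not preserve $\R q$. Then $\lambda^{-n}g^nYg^{-n}\in\h$ differs in norm by $o(1)$ from an operator $\tau_{x_n}$, with $\|x_n\|$ constant and non-zero. In the same way $\h$ contains elements close to operators $\sigma_{y_n}$, with $\|y_n\|$ constant and non-zero. Choose the signs so that $\la x_n,y_n\ra\le0$. The square of $\tau_{x_n}+\sigma_{y_n}$ has the eigenvalue $\|x_n\|\|y_n\|-\la x_n,y_n\ra$, which is bounded away from $0$. Up to $O(H)$ these finite-rank operators form a compact family. Hence $\h$ contains an element $X$ whose spectrum is not purely imaginary.

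The spectral subspace of $X$ for the open right half-plane is isotropic, so it is a line. Thus we can choose new $p,q$ such that $X=(a,A,0)$ with $a>0$. The spectrum of $\ad X$ lies on three vertical segments. By Runge's theorem the corresponding Riesz projections preserve $\h$. So $\h=\sigma_{U_-}\oplus\h_0\oplus\tau_{U_+}$ with closed subspaces $U_\pm\subset H$, where $\h_0$ preserves $\R p$ and $\R q$. Both $U_\pm$ are non-zero by irreducibility.

The bracket $[\tau_x,[\tau_x,\sigma_y]]$ is a non-zero multiple of $\tau_z$ with $z=2\la x,y\ra x-\|x\|^2y$. Hence $U_-\subset U_+$, and by symmetry $U_-=U_+$. Now $\R p\oplus U_+\oplus\R q$ is invariant, so $U_\pm=H$. Therefore $\h$ contains all skew operators of finite rank.
\end{proof}

We call the algebras (d), and (a) with $\dim K_2=1$, \emph{transitive}. They are $\so(H)$, the complex unitary algebra, $\spl(K)$ and $\spl(K)\oplus\spl(1)$.

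\begin{lem}\label{cocycle}
Let $\g\subset\so(H)$ be an irreducible weak-Berger algebra that is transitive or has finite dimension. Let $\mm\subset\g\ltimes H$ be a closed subalgebra which is the graph of a map $c\colon D\to H$, with $D$ dense in $\g$. Then there is $v\in H$ with $c(A)=Av$ for all $A\in D$.
\end{lem}
\begin{proof}
In finite dimensions this is the vanishing of $H^1(\g,H)$. In the four transitive cases choose $A\in D$ such that, respectively, $A$ has rank greater than two, $iA$ is indefinite, $A\ne0$, or the $\spl(K)$-component of $A$ has larger norm than the $\spl(1)$-component. Each condition holds on a non-empty open set. Then the spectrum of $\delta=\ad(iA)$ on $L$ extends beyond $\|A\|$. Vectors from the extreme spectral subspaces of $A$ give a minimal tripotent $E$ of finite rank in some $L[s,t]$ with $s>\|A\|$.

Let $f$ be smooth with compact support in $(\|A\|,\infty)$, and equal to $1$ near $[s,t]$. Let $\tilde\delta$ be the adjoint action of $i(A,c(A))$ on $L\ltimes V$. The group $e^{it\tilde\delta}$ grows at most linearly, so $f(\tilde\delta)$ is defined. It is continuous, preserves $\mm^\C$ and kills $V$. As $\mm^\C+V$ is dense, the whole image of $f(\tilde\delta)$ lies in $\mm^\C$. Hence $D^\C$ contains $E$, and therefore $\sll_2(E)$.

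After conjugation by a translation, $c$ vanishes on $\sll_2(E)$, so $\mm^\C$ is graded. On $L_{\pm1}$ the map $c$ is densely defined, has closed graph and takes values in the finite-dimensional spaces $V_{\pm1}$. So it is everywhere defined and bounded there. The spaces $L_{\pm1}$ generate the infinite-dimensional ideal $S_1$ of Lemma \ref{socle}.

On a finite-dimensional simple subalgebra of $S_1$ containing $\sll_2(E)$, Whitehead's lemma gives $c(Y)=Yv_F$, with a unique $v_F$ orthogonal to the invariant vectors. The $v_F$ are orthogonal projections of one another, and they are bounded because $c$ is bounded on $L_{\pm1}$. So they converge to some $v\in H$. After another translation $c$ vanishes on $S_1$. For $Y\in S_1$ and $B\in D$ we then have $0=c([Y,B])=Yc(B)$. So $c=0$ by (\ref{ker}).
\end{proof}

\begin{lem}\label{curv}
Let $\g$ be as in (a)--(c) and not transitive. Every bounded curvature tensor with values in $\g$ is a multiple of $(x,y)\mapsto[x,y]$. Every $Q\in\B(\g)$ has the form $Q(x)=[x,v]$ with $v\in\hat H$.
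\end{lem}
\begin{proof}
The compression of $\g$ to $H_F$ is, for large $F$, the isotropy algebra of an irreducible symmetric space of rank at least two. For such an algebra every curvature tensor is a multiple of $[x,y]$, and every solution of (\ref{bianchi}) is $[\,\cdot\,,v_F]$ with $v_F\in H_F$; see \cite{Sim,G2}. The first statement follows by density.

For the second, put $v_F$ in a maximal abelian subspace $\mathfrak a$. For a restricted root $\alpha$, a unit vector $x$ in its root space and $y\in\mathfrak a$, we have $\|[[x,v_F],y]\|=|\alpha(v_F)\alpha(y)|$. The roots include the differences of the eigenvalues of $v_F$ if the root system has type $A$, and in that case $v_F$ is traceless. Otherwise they include the sums and differences of two singular values. So the operator norm of $v_F$ is at most $C\|Q\|$, with $C$ independent of $F$. Any cluster point $v\in\hat H$ of the $v_F$ has the required property.
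\end{proof}

\begin{prop}\label{nec}
An indecomposable holonomy algebra $\h\ne\so(\T)$ is conjugate to an algebra of one of the five types. All algebras of these types are indecomposable.
\end{prop}
\begin{proof}
By Lemma \ref{irred}, $\h$ preserves a degenerate closed subspace and hence a null line. So we may assume that $\h\subset\pp$. Its orthogonal part $\g$ is a Riemannian holonomy algebra by Theorem \ref{main}. Put $N=\h\cap H$.

\emph{Case 1: $\h$ contains an element $(1,A,w)$.} As $1+A$ is invertible, we can conjugate by a translation to make $w=0$. The Riesz projections of $\ad(1,A,0)$ give $\h=\h_0\ltimes N$ with $\h_0\subset\R\oplus\g$. The subspace $\R p\oplus N\oplus\R q$ is invariant, so $N=H$. The space $\h_0+\R$ is closed and dense in $\R\oplus\g$. So $\h_0$ is all of $\R\oplus\g$ or the graph of a character, and $\h$ has Type 1 or 3.

\emph{Case 2: $\h\subset\g\ltimes H$.} We omit the first component. The closed subspace $N$ is $\g$-invariant, so $N=N_0\oplus\bigoplus_{i\in I_1}H_i$ for some $N_0\subset H_0$ and $I_1\subset I$. Let $I_2=I\setminus I_1$. A curvature tensor with values in $\h$ satisfies $R(p,\cdot)=0$ and
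\[
R(x,y)=\big(R_0(x,y),\,Q(x)y-Q(y)x\big),\qquad R(x,q)=\big(Q(x),Tx\big).
\]
Here $R_0$ is a curvature tensor with values in $\g$, $Q\in\B(\g)$, and $T$ is symmetric. By Proposition \ref{dec}, $TH_0\subset N$, and $\h$ is the closed span of $N$ and of the values $R(x,y)$ and $R(x,q)$ with $x,y$ in a common $H_i$. The linear parts of these values span a dense subspace of $\g_i$.

Let $(A,w)$ and $(A',w')$ be elements of $\h$ with $A\in\g_i$ and $A'\in\g_j$, where $i\ne j$ and $j\in I_2$. Their bracket is the translation $Aw'-A'w\in N$, so $A'w=0$. As $A'$ runs through a dense subspace of $\g_j$, we get $w\perp H_j$.

Let $i\in I_1$. Modulo $N$, the elements of $\h$ with linear part in $\g_i$ form the closed graph of a densely defined map $\psi_i$ into $H_0\cap N_0^\perp$. Its kernel is closed and contains all commutators. So the kernel has codimension at most one in $\g_i$, and $\psi_i$ is a character defined on all of $\g_i$.

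Let $i\in I_2$. Since $T$ is symmetric and $TH_0\subset N$, we have $TH_i\perp H_0$. So modulo $N$ the values belonging to $H_i$ lie in $\mm=\h\cap(\g_i\ltimes H_i)$. This closed subalgebra is the graph of a densely defined map $c$. If $c(A)=Av$ with $v\in H_i$, then $\{x+\la x,v\ra p\mid x\in H_i\}$ is a non-degenerate $\h$-invariant subspace, which is impossible. By Lemma \ref{cocycle}, $\g_i$ is therefore as in (a)--(c) and not transitive.

By Lemma \ref{curv} we have $R_0(x,y)=\lambda[x,y]$ and $Q(x)=[x,v']$ on $H_i$. The Jacobi identity gives
\[
R(x,y)=\big(\lambda[x,y],\,[[x,y],v']\big).
\]
If $\lambda=0$, then $v'$ is invariant because $N\cap H_i=0$. So $Q$ vanishes on $H_i$, and $R$ contributes nothing to $\mm$. Hence some $R$ has $\lambda\neq0$, and then $c([x,y])=[[x,y],v_i]$ with $v_i=v'/\lambda$. Up to an invariant operator, $v_i$ does not depend on $R$. By (\ref{xv}) the values belonging to $H_i$ span, modulo $N$, a dense subspace of $\g_i^{v_i}$. We have just seen that $v_i$ cannot be taken in $H_i$.

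Finally, a vector in $H_0$ orthogonal to $N_0$ and to the images of all $\psi_i$ is annihilated by $\h$, so it is zero. Thus $\h$ has Type 2, 4 or 5.

\emph{Indecomposability.} A decomposable $\h\subset\pp$ preserves a positive definite closed subspace $U\neq0$. If $U\not\perp p$, then the component of $p$ in $U^\perp$ is a fixed timelike vector. If $U\perp p$, then $U=\{x+\la x,v\ra p\mid x\in U'\}$ for a closed $\g$-invariant subspace $U'\subset H$ and some $v\in U'$. In both cases there are a non-zero closed $\g$-invariant $U'\subset H$ and $v\in U'$ such that, for all $(a,A,w)\in\h$, the $U'$-component of $w$ is $(a+A)v$. But $U'$ contains some $H_i$ or lies in $H_0$, and Definition \ref{types} excludes both possibilities.
\end{proof}

It remains to construct metrics. For Types 1--4 we adapt Galaev's metrics \cite{G1}.

\begin{prop}\label{real}
The algebra $\so(\T)$ and every algebra $\h$ of Types 1--5 is the holonomy algebra of an analytic Lorentzian metric.
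\end{prop}
\begin{proof}
For $\so(\T)$ take a metric of non-zero constant curvature. For Types 1--3 put $I_1=I$, $N=H$ and $\psi_i=0$. Put $\varphi=0$ except for Type 3. Put $\varepsilon=1$ for Type 1 and $\varepsilon=0$ otherwise.

First suppose that $I_2=\emptyset$. By separability there is a sequence $Q_1,Q_2,\dots$ in $\B(\g)$, each supported on a single $H_i$, whose values span a dense subspace of $\g$. Write $\psi Q_k$ for $\psi_iQ_k$ with this $i$, and scale so that $Q_k$, $\varphi Q_k$ and $\psi Q_k$ have norm at most $1$. Put $Q_u=\sum_{k\ge1}u^kQ_k/k!$, and define $\psi Q_u$ in the same way. Let $z_N$ be the projection onto $N$. In coordinates $(t,x,u)\in\R\times H\times\R$ set
\begin{gather*}
a=\tfrac23Q_u(x)x,\qquad f=\varepsilon t^2+2t\,\varphi Q_u(x)-2\la x,\psi Q_u(x)\ra-\|z_Nx\|^2,\\
\vartheta=(dt+\tfrac12f\,du)\,p+(dx+a\,du)+du\,q .
\end{gather*}
By (\ref{bianchi}), the skew part of $\partial a/\partial x$ is $Q_u(x)$. Let $\Sigma$ be its symmetric part. Then (\ref{struct}) is solved by
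\[
\omega=\Big(\tfrac12\partial_tf\,du,\ \ Q_u(x)\,du,\ \ -\Sigma(dx+a\,du)-\tfrac12\nabla_xf\,du\Big).
\]
The values of $\Sigma$ lie in $N$, and $-\frac12\nabla_xf\in\psi Q_u(x)+N$. So $\omega$ takes values in $\h$.

On the $u$-axis $\omega$ vanishes. Hence parallel transport along this axis is trivial, and the curvature there is $d\omega$. We find
\[
R(y,q)=\big(\varphi Q_u(y),\ Q_u(y),\ \psi Q_u(y)+(\psi Q_u)^*y+z_Ny\big),\qquad R(p,q)\in(\varepsilon,0,0)+N .
\]
At $u=0$ this gives all of $N$. Since $(\psi Q_u)^*y\in N$, the Taylor coefficients in $u$ give the remaining generators of $\h$. So the holonomy algebra is $\h$, even if $u$ is confined to a small interval.

Now let $I_2\ne\emptyset$. Put $H'=\bigoplus_{i\in I_2}H_i$ and $\T'=\R p\oplus H'\oplus\R q$. For $\xi=tp+x+uq\in\T'$ let $\xi_i=x_i+uv_i\in\hat H_i$. Define
\[
R'(\xi,\eta)=\sum_{i\in I_2}c_i\big(0,\,[\xi_i,\eta_i],\,[[\xi_i,\eta_i],v_i]\big),
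\]
with constants $c_i>0$ so small that the sum converges in norm. The commutators $[\xi_i,\eta_i]$ are Hilbert--Schmidt operators. Up to a non-zero constant, the $i$-th term of $\la R'(\xi,\eta)\zeta,\chi\ra$ equals $\operatorname{Re}\operatorname{tr}([\xi_i,\eta_i][\zeta_i,\chi_i])$. So $R'$ has pair symmetry. The Jacobi identity gives the Bianchi identity modulo $p$. By pair symmetry the cyclic sum is a four-form, so it vanishes altogether. The algebra $\g_j^{v_j}$ acts on $\xi_j$ by commutators and kills $\xi_i$ for $i\neq j$, so it annihilates $R'$. By (\ref{xv}), the closed span of the values of $R'$ is the closed span of the $\g_i^{v_i}$.

Apply (\ref{mc}) to $R'$. The vector $p$ is central in the resulting Lie algebra, and brackets have no $q$-component. So the forms are $\omega'$ and
\[
\vartheta'=(dt+\gamma)\,p+\theta+du\,q,
\]
where $\gamma$, $\theta$ and $\omega'$ involve only $u$ and the $H'$-coordinates, and $\theta$ has values in $H'$.

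Let $\vartheta,\omega$ be the forms of the first construction for the orthogonal complement of $H'$ in $H$. Here $\partial_tf=0$. Then $\vartheta+\gamma p+\theta$ is a coframe near $0$, and together with $\omega+\omega'$ it satisfies (\ref{struct}). The connection form has values in $\h$, and the curvature is the sum of the two curvatures. Parallel transport along the $u$-axis is still trivial. Hence the holonomy algebra contains all generators of $\h$.
\end{proof}

Propositions \ref{nec} and \ref{real} prove Theorem \ref{lor}. Separability was needed only in the construction of the metrics.

\begin{ex}
Let $\g=\uu(K)$ act on the self-adjoint Hilbert--Schmidt operators on a complex Hilbert space $K$. Let $v$ be a projection of infinite rank and infinite corank. Then $\g^v$ has Type 5. Each of its elements $(0,A,w)$ satisfies $w=[A,v]$, since this is a closed condition. So $\g^v$ is an indecomposable holonomy algebra that preserves a null line and contains no translation. The metric constructed above is locally symmetric. Its Lie triple system comes from a double extension, in the sense of Medina and Revoy \cite{MR}, of the Hilbert--Schmidt operators by the outer derivation $\ad v$. In finite dimensions this derivation would be inner, and the metric would be a product.
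\end{ex}

\end{document}
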